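\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\I}{{\bf 1}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BX}{{\mathbb X}}
\newcommand{\BY}{{\mathbb Y}}
\newcommand{\bN}{{\mathbf N}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bD}{{\mathbf D}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{The Clark-Ocone formula for Poisson processes\\
as an averaged telescoping sum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider the Clark-Ocone formula of Last and Penrose, which expresses
every square integrable function of a Poisson process on an ordered
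measurable space through an explicit stochastic integral. We give a short
proof in the original generality. The points of an independent copy are
exchanged for those of the process, one at a time and in increasing order.
Averaging the resulting telescoping sum over the copy, by means of the Mecke
equation, gives the formula. The covariance identity on which the original
proof rests is obtained as a by-product.
\end{abstract}

\section{Introduction}

The formula of Clark \cite{Clark70} and Ocone \cite{Ocone84} writes a centred
functional of Brownian motion as the stochastic integral of its conditionally
expected derivative. For a Poisson process the derivative is replaced by the
effect of adding one point; see Picard \cite{Pic96} and Wu \cite{Wu00}. Last
and Penrose \cite[Theorem 1.1]{LP} proved such a formula for all square
integrable functionals, on any $\sigma$-finite measure space that is strictly
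ordered almost everywhere. The purpose of this note is to give an elementary
proof of their theorem.

The proof in \cite{LP} starts from a covariance identity
\cite[Theorem 1.5]{LPFock}, itself derived from the Fock space
representation. It then uses a chaos computation to show that predictable
functions can be integrated, a duality argument to identify the integral, and
a monotone class argument to pass from random variables to martingales. Other
proofs are available when the space has a time axis. Those in
\cite{Wu00,Lo04,Priv09} rest on chaos expansions. Zhang \cite{Zhang09} takes
the existence of a representation as known and identifies the integrand by
integration by parts. Blacque-Florentin and Cont \cite{BFC} identify it by
closing a pathwise operator, with the representation property as a separate
input. For point processes whose points can be listed in time order, explicit
integrands also come from the conditional laws of the successive points
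\cite{ChouMeyer75,Davis76}.

Our proof consists of a finite telescoping sum, the Mecke equation and one
passage to the limit. It yields the existence of the representation, the
integrand and the martingale version together. It requires no earlier
representation theorem or covariance identity, and neither It\^o's formula
nor It\^o's isometry. Multiple integrals occur only in Section \ref{sint},
where two standard definitions of the stochastic integral are compared.

The ingredients have a history. Replacing independent inputs one at a time is
the method of Lindeberg \cite{Lind22}, familiar also from proofs of the
Efron-Stein inequality. The closest argument known to us is the proof of the
Poisson OSSS inequality by Last, Peccati and Yogeshwaran
\cite[Theorem 3.2]{LPY}. They interpolate between a Poisson process and an
independent copy, and treat the jumps with the triangle inequality and the
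Mecke equation. The case $\nu=0$ of our Lemma \ref{lswap} is the first step
of the factorial moment expansion \cite{Bl95,BMS97}, and for finite intensity
it is the uncompensated ``pseudo-Clark-Ocone'' formula of Hillairet, Peyrat
and R\'eveillac \cite{HPR}. Integration by parts through the Mecke equation
is standard \cite{Pic96,LPFock}, and our limiting argument is borrowed from
\cite[Section 2]{LPFock}. What we have not seen elsewhere is the observation
that keeping the signs of the jumps, and averaging over the copy alone,
produces exactly the compensated formula.

We turn to the setting, which is that of \cite{LP}. Let $\lambda$ be a
$\sigma$-finite measure on an arbitrary measurable space $(\BY,\mathcal{Y})$.
Let $\bN$ be the set of $\sigma$-finite measures on $\BY$ with values in
$\{0,1,\ldots,\infty\}$, with the $\sigma$-field generated by the evaluations
$\mu\mapsto\mu(B)$, $B\in\mathcal{Y}$. Let $\eta$ be a Poisson process with
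intensity measure $\lambda$ and law $\BP_\eta$, and let $\xi$ be an
independent copy of $\eta$. The space $\BY$ carries a transitive relation $<$
with measurable graph, such that $y<z$ and $z<y$ never hold together. In
particular $y<y$ never holds. The essential assumption is that
\begin{align}\label{order}
\lambda(\{z\in\BY:\text{neither $z<y$ nor $y<z$}\})=0,\quad y\in\BY.
\end{align}
We write $\mu_B$ for the restriction of $\mu\in\bN$ to $B\in\mathcal{Y}$. The
restrictions to $y_\downarrow:=\{z:z<y\}$ and to $\{z:y<z\}$ are denoted by
$\mu_y$ and $\mu^y$, respectively. As in \cite{LP}, the map
$(\mu,y)\mapsto\mu_y$ is taken to be measurable. A set $B\in\mathcal{Y}$ is a
{\em lower set} if $y_\downarrow\subset B$ for all $y\in B$.

For measurable $f:\bN\to\R$ put $D_yf(\mu):=f(\mu+\delta_y)-f(\mu)$, where
$\delta_y$ is the unit mass at $y$, and
\begin{align}\label{H}
Hf(\mu,y):=\BE D_yf(\mu_y+\xi^y),\quad (\mu,y)\in\bN\times\BY,
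\end{align}
with the value $0$ if the expectation does not converge absolutely. By
\eqref{order}, $\xi^y$ is almost surely the restriction of $\xi$ to
$\BY\setminus y_\downarrow$. Restrictions of a Poisson process to disjoint
sets are independent, so
\begin{align}\label{cond}
Hf(\eta,y)=\BE[D_yf(\eta)|\eta_y]\quad\BP\text{-a.s.}
\end{align}
whenever $D_yf(\eta)$ is integrable. This is the version of the conditional
expectation used in \cite{LP}, and we adopt it throughout.

The {\em Kabanov-Skorohod integral} $\delta$ with respect to
$\hat\eta:=\eta-\lambda$ is the adjoint of $D$; see \cite{Kab75,NuViv90}. To
spell this out, let $\bD$ be the set of all $g\in L^2(\BP_\eta)$ with
$\BE\int(D_yg(\eta))^2\lambda(dy)<\infty$. A function
$h\in L^2(\BP_\eta\otimes\lambda)$ is in the domain of $\delta$ if there is a
$\sigma(\eta)$-measurable $X\in L^2(\BP)$ such that
\begin{align}\label{dual}
\BE g(\eta)X=\BE\int D_yg(\eta)h(\eta,y)\lambda(dy),\quad g\in\bD.
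\end{align}
Then $X$ is unique, since $\bD$ is dense in $L^2(\BP_\eta)$ (see Section
\ref{sproof}), and $\delta(h):=X$. We write $\int_Bh(\eta,y)\hat\eta(dy)$ for
$\delta(\I_{\bN\times B}h)$.

\begin{theorem}\label{tmain}
Let $f\in L^2(\BP_\eta)$. Then
\begin{align}\label{var}
\BE\int\BE[D_yf(\eta)|\eta_y]^2\lambda(dy)=\Var f(\eta)<\infty.
\end{align}
For every lower set $B$ the function $\I_{\bN\times B}Hf$ is in the domain of
$\delta$, and
\begin{align}\label{rep}
\BE[f(\eta)|\eta_B]=\BE f(\eta)+\int_B\BE[D_yf(\eta)|\eta_y]\hat\eta(dy)
\quad\BP\text{-a.s.}
\end{align}
\end{theorem}

For $B=\BY$, equation \eqref{rep} represents $f(\eta)$ itself. For
$B=z_\downarrow$, which is a lower set by transitivity, it represents the
martingale $\BE[f(\eta)|\eta_z]$, $z\in\BY$. Together with the finiteness in
\eqref{var}, these are the three assertions of \cite[Theorem 1.1]{LP}. If
$\BY=\R_+\times\BX$ is ordered by its first coordinate, then
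$B=[0,t]\times\BX$ gives \cite[Theorem 3.1]{LP}.

Section \ref{sproof} contains the proof of Theorem \ref{tmain}. In Section
\ref{sint} we check that the theorem also holds when $\delta$ is defined by a
series, as in \cite{LP}, or by extending the pathwise integral.

\section{Exchange of Poisson points}\label{sproof}

We begin with some standard facts. Theorem \ref{tmain} depends only on the
law of $\eta$, so we may obtain $\eta$ and $\xi$ from the usual construction
\cite[Chapter 3]{LPbook}. One partitions $\BY$ into countably many sets of
finite measure and places in each a Poisson number of independent points,
distributed according to the normalized restriction of $\lambda$. By
\eqref{order} and Fubini's theorem, two independent points with such
distributions are almost surely comparable. Hence, if $\lambda(C)<\infty$,
the points of $\eta$ and $\xi$ in $C$, taken together, can almost surely be
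listed as $y_1<\dots<y_n$.

The {\em Mecke equation} (\cite{Mecke67}, \cite[Theorem 4.1]{LPbook}) states
that
\begin{align}\label{Mecke}
\BE\int u(\eta,y)\eta(dy)=\BE\int u(\eta+\delta_y,y)\lambda(dy)
\end{align}
for measurable $u\ge 0$. It extends to real $u$ if either side is finite for
$|u|$. Let $g\in L^2(\BP_\eta)$ and $\lambda(C)<\infty$. By \eqref{Mecke} and
the Cauchy-Schwarz inequality,
\begin{align}\label{L1}
\BE\int_C|D_yg(\eta)|\lambda(dy)
\le\BE\big[|g(\eta)|(\eta(C)+\lambda(C))\big]
\le c_C\|g\|_{L^2(\BP_\eta)},
\end{align}
where $c_C^2:=\lambda(C)+4\lambda(C)^2$. In particular, for each
$f\in L^2(\BP_\eta)$ equation \eqref{cond} holds for $\lambda$-a.e.\ $y$.

Fix measurable sets $C_n\uparrow\BY$ with $\lambda(C_n)<\infty$. Let $\bG$ be
the vector space of bounded measurable $f:\bN\to\R$ such that
$f(\mu)=f(\mu_C)$, $\mu\in\bN$, for some $C$ among the $C_n$. For such $f$
the functions $D_yf$ and $Hf(\cdot,y)$ are bounded by $2\sup|f|$ and vanish
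for $y\notin C$. Thus $\bG\subset\bD$. The sets with indicator in $\bG$ form
an algebra, which generates the $\sigma$-field of $\bN$ because
$\mu(B)=\lim_n\mu(B\cap C_n)$. Therefore $\bG$ is dense in $L^2(\BP_\eta)$.

All random measures below are almost surely finite on every $C_n$. On the set
of measures with this property, Fubini's theorem for kernels gives the joint
measurability of $\mu^y$ and of the integrals that occur.

The first step of the proof is deterministic.

\begin{lemma}\label{lswap}
Let $y_1<\dots<y_n$ and $J\subset\{1,\ldots,n\}$, where $n\ge 0$. Put
$\mu:=\sum_{i\in J}\delta_{y_i}$ and $\nu:=\sum_{i\notin J}\delta_{y_i}$.
Then, for every measurable $f:\bN\to\R$ and every lower set $B$,
\begin{align*}
f(\mu_B+\nu_{\BY\setminus B})-f(\nu)
=\int_BD_yf(\mu_y+\nu^y)\mu(dy)-\int_BD_yf(\mu_y+\nu^y)\nu(dy).
\end{align*}
\end{lemma}
{\sc Proof:} The points lying in $B$ are $y_1,\ldots,y_m$ for some $m\ge 0$.
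Let $\chi_k$ consist of the points of $\mu$ among $y_1,\ldots,y_k$ and the
points of $\nu$ among $y_{k+1},\ldots,y_n$. Then $\chi_0=\nu$ and
$\chi_m=\mu_B+\nu_{\BY\setminus B}$. With $\rho_k:=\mu_{y_k}+\nu^{y_k}$ we
have
$$
\chi_k=\rho_k+\I\{k\in J\}\delta_{y_k},\qquad
\chi_{k-1}=\rho_k+\I\{k\notin J\}\delta_{y_k}.
$$
So $f(\chi_k)-f(\chi_{k-1})$ equals $D_{y_k}f(\rho_k)$ if $k\in J$, and
$-D_{y_k}f(\rho_k)$ otherwise. Sum over $k=1,\ldots,m$.\qed

\vspace{0.3cm}
When $\nu$ is averaged out, its points turn into the compensator.

\begin{proposition}\label{ppath}
Let $f\in\bG$ and let $B$ be a lower set. Then, $\BP$-a.s.,
\begin{align}\label{path}
\BE[f(\eta)|\eta_B]-\BE f(\eta)
=\int_BHf(\eta,y)\eta(dy)-\int_BHf(\eta,y)\lambda(dy).
\end{align}
\end{proposition}
{\sc Proof:} Take $C$ as in the definition of $\bG$ and apply Lemma
\ref{lswap} to $\mu=\eta_C$ and $\nu=\xi_C$. Since $f$ ignores points outside
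$C$, we obtain almost surely
\begin{align*}
f(\eta_B+\xi_{\BY\setminus B})-f(\xi)
=\int_BD_yf(\eta_y+\xi^y)\eta(dy)-\int_BD_yf(\eta_y+\xi^y)\xi(dy).
\end{align*}
Both integrals are bounded in absolute value by $2\sup|f|\,(\eta(C)+\xi(C))$.
Keep $\eta$ fixed and take the expectation over $\xi$. The left-hand side
becomes $\BE[f(\eta)|\eta_B]-\BE f(\eta)$, as $\eta_B$ and
$\eta_{\BY\setminus B}$ are independent. By \eqref{H}, the first integral
becomes $\int_BHf(\eta,y)\eta(dy)$. Since $(\xi+\delta_y)^y=\xi^y$, the Mecke
equation for $\xi$ turns the second into $\int_BHf(\eta,y)\lambda(dy)$.\qed

\vspace{0.3cm}
\noindent
{\sc Proof of Theorem \ref{tmain}:} Suppose first that $f\in\bG$, and let
$g\in\bD$. Multiply \eqref{path} by $g(\eta)$ and take expectations; all
terms are integrable by the second inequality in \eqref{L1}. Since
$(\mu+\delta_y)_y=\mu_y$, we have $Hf(\mu+\delta_y,y)=Hf(\mu,y)$. The Mecke
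equation therefore gives
\begin{align}\label{test}
\BE\big[g(\eta)\big(\BE[f(\eta)|\eta_B]-\BE f(\eta)\big)\big]
=\BE\int_BD_yg(\eta)Hf(\eta,y)\lambda(dy).
\end{align}
Choose $g=f$ and $B=\BY$, and for each $y$ condition on $\eta_y$. By
\eqref{cond},
$$
\Var f(\eta)=\int\BE[D_yf(\eta)Hf(\eta,y)]\lambda(dy)
=\int\BE[Hf(\eta,y)^2]\lambda(dy).
$$
This is \eqref{var} for $f\in\bG$.

Now let $f\in L^2(\BP_\eta)$, and choose $f_n\in\bG$ with $f_n\to f$ in
$L^2(\BP_\eta)$. By \eqref{var} applied to $f_n-f_m$, the sequence $(Hf_n)$
is Cauchy in $L^2(\BP_\eta\otimes\lambda)$. Its limit is $Hf$, because
\eqref{cond}, the conditional Jensen inequality and \eqref{L1} give, for
every $k$,
$$
\BE\int_{C_k}|Hf(\eta,y)-Hf_n(\eta,y)|\lambda(dy)
\le\BE\int_{C_k}|D_y(f-f_n)(\eta)|\lambda(dy)\to 0
$$
as $n\to\infty$. Also $\BE[f_n(\eta)|\eta_B]\to\BE[f(\eta)|\eta_B]$ in
$L^2(\BP)$. Hence \eqref{var} and \eqref{test} pass from $f_n$ to $f$, the
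latter for every $g\in\bD$ and every lower set $B$. By definition
\eqref{dual}, equation \eqref{test} says that $\I_{\bN\times B}Hf$ is in the
domain of $\delta$ and that \eqref{rep} holds.\qed

\begin{remark}\rm
Polarizing \eqref{var} gives
$$
\Cov(f(\eta),g(\eta))
=\BE\int\BE[D_yf(\eta)|\eta_y]\,\BE[D_yg(\eta)|\eta_y]\lambda(dy),
\quad f,g\in L^2(\BP_\eta).
$$
This is \cite[Theorem 1.5]{LPFock}, the starting point of the proof in
\cite{LP}.
\end{remark}

\section{Definitions of the stochastic integral}\label{sint}

In \cite{LP} the operator $\delta$ is introduced through a series of multiple
Wiener-It\^o integrals. It is well known that this gives the adjoint of $D$.
We include the short proof of the implication needed to read Theorem
\ref{tmain} with that definition. It involves neither the order nor the
operator $H$.

Let $I_n(u)$ be the multiple Wiener-It\^o integral of a symmetric
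$u\in L^2(\lambda^n)$, and let $\langle\cdot,\cdot\rangle_n$ be the scalar
product of $L^2(\lambda^n)$. The series definition presupposes two facts:
$\BE I_m(u)I_n(v)=\I\{m=n\}n!\langle u,v\rangle_n$, and every
$\sigma(\eta)$-measurable element of $L^2(\BP)$ has an expansion
$\sum_{n\ge0}I_n(u_n)$. We also use that $I_{n+1}(u)=g(\eta)$ for a function
$g\in\bD$ with $D_yg(\eta)=(n+1)I_n(u(y,\cdot))$, $\BP\otimes\lambda$-a.e.
For all three facts see \cite[Theorem 1.3 and Section 3]{LPFock}.

Given $h\in L^2(\BP_\eta\otimes\lambda)$, write
$h(\eta,y)=\sum_{n\ge0}I_n(h_n(y,\cdot))$, and let $\tilde h_n$ be the
symmetrization of $h_n\in L^2(\lambda^{n+1})$. The integral of $h$ in the
sense of \cite{LP} is $\sum_{n\ge0}I_{n+1}(\tilde h_n)$, and it is defined
when
\begin{align}\label{dom}
\sum_{n=0}^\infty(n+1)!\langle\tilde h_n,\tilde h_n\rangle_{n+1}<\infty.
\end{align}

\begin{proposition}\label{pseries}
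Suppose that $h\in L^2(\BP_\eta\otimes\lambda)$ and a
$\sigma(\eta)$-measurable $X\in L^2(\BP)$ satisfy \eqref{dual}. Then
\eqref{dom} holds and $X=\sum_{n\ge0}I_{n+1}(\tilde h_n)$.
\end{proposition}
{\sc Proof:} Write $X=\sum_{n\ge0}I_n(u_n)$. Taking $g=1$ in \eqref{dual}
gives $u_0=0$. Taking $g(\eta)=I_{n+1}(u)$, with $u\in L^2(\lambda^{n+1})$
symmetric, gives
$$
(n+1)!\langle u,u_{n+1}\rangle_{n+1}
=(n+1)\int n!\langle u(y,\cdot),h_n(y,\cdot)\rangle_n\lambda(dy)
=(n+1)!\langle u,\tilde h_n\rangle_{n+1}.
$$
Hence $u_{n+1}=\tilde h_n$, and the sum in \eqref{dom} equals $\BE X^2$.\qed

\begin{remark}\rm
Theorem \ref{tmain} also holds for an integral of It\^o type, and this needs
no multiple integrals. Call a measurable $h:\bN\times\BY\to\R$ elementary if
it is bounded, vanishes for $y$ outside a set of finite measure, and is
predictable in the sense that $h(\mu,y)=h(\mu_y,y)$. Let $\delta'$ be any
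closed operator from $L^2(\BP_\eta\otimes\lambda)$ to $L^2(\BP)$ such that
$$
\delta'(h)=\int h(\eta,y)\eta(dy)-\int h(\eta,y)\lambda(dy)
$$
for all elementary $h$. The usual extension by isometry is one such operator.
In the proof of Theorem \ref{tmain}, the functions $\I_{\bN\times B}Hf_n$ are
elementary and converge to $\I_{\bN\times B}Hf$. By \eqref{path}, their
integrals converge to $\BE[f(\eta)|\eta_B]-\BE f(\eta)$. Since $\delta'$ is
closed, \eqref{rep} holds with $\delta'$ in place of $\delta$.
\end{remark}

\end{document}
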